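\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\lat}{(\ep\Z)^n}
\newcommand{\id}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
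\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\step}[1]{\medskip\noindent{\sl Step #1.}\ }

\title[Dirichlet eigenfunctions across the cut locus]{Uniform asymptotics of Dirichlet eigenfunctions for difference operators across the cut locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiclassical difference operator, Agmon estimates, WKB expansions, Finsler distance, cut locus, analytic symbols, boundary layer}

\begin{document}

\begin{abstract}
We study the low-lying eigenfunctions of difference operators $H_\ep=T_\ep+V_\ep$ on $\ell^2(\lat)$ with Dirichlet conditions on a general closed set. Klein and Rosenberger approximated them by WKB functions in domains where the Finsler distance $d$ to the well is smooth. We remove this restriction. The Gaussian convolution of a single WKB function approximates the eigenfunction pointwise, uniformly across the cut locus and caustics, up to $O(\ep^\infty)e^{-d/\ep}$ and an explicit boundary term. For analytic coefficients $O(\ep^\infty)$ improves to $O(e^{-c/\ep})$. We deduce optimal two-sided bounds for the ground state and determine the boundary layer.
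\end{abstract}

\maketitle

\section{Introduction}

To compute tunneling effects one has to know eigenfunctions far from the potential wells, where they are exponentially small. Our aim is to obtain complete asymptotics in that region, without assuming any regularity of the decay rate, for the operators
\begin{equation}\label{H}
H_\ep=T_\ep+V_\ep,\qquad (T_\ep f)(x)=\sum_{\eta\in\Z^n}a_\eta(x;\ep)f(x+\ep\eta)
\end{equation}
on $\ell^2(\lat)$ as $\ep\to0$. Formula \eqref{H} also defines $H_\ep f$ for bounded functions on $\R^n$. For $M\subset\R^n$ we write $M_\ep=M\cap\lat$.

Klein and Rosenberger showed that the decay of eigenfunctions is governed by a Finsler distance $d$ \cite{KR1}, justified the harmonic approximation \cite{KR2}, and constructed WKB expansions at a well \cite{KR3}. Their Theorem 1.8 in \cite{KR5} states that a low-lying Dirichlet eigenfunction $v$ on a domain $M$ around one well and a suitable WKB function $\tilde v$ satisfy
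\begin{equation}\label{old}
\bigl\|e^{d/\ep}(v-\tilde v)\bigr\|_{\ell^2(K_\ep)}=O(\ep^\infty),\qquad K\subset\mathring M\ \text{compact}.
\end{equation}
They assume that $M$ is compact with $C^2$ boundary and invariant under the backward flow, that the outgoing Lagrangian manifold over $M$ is the graph of $\nabla d$ with $d\in C^2$, and that the $a_\eta$ obey an additional global decay condition. In particular $M$ cannot meet the cut locus of the well. The same assumptions are made in \cite{KR6}. Kameoka's Agmon estimate \cite{Kam} needs no smoothness of $d$, but holds with the weight $(1-\delta)d$. Matte's asymptotics for lattice Green kernels \cite{Mat} require a unique minimal geodesic with non-conjugate end points.

We remove these assumptions, and we show that the error is exponentially small for analytic coefficients. At a focal point an eigenfunction can exceed every WKB function of the usual size by a power of $\ep^{-1}$, so the approximation has to change. We use one Laplace integral, valid from the wells up to and including the cut locus.

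Several ideas come from the continuous theory. For $-\ep^2\Delta+V$, the estimate \eqref{old} and its analytic refinement are due to Helffer and Sj\"ostrand \cite{HS}. Laplace integrals at focal points appear in Maslov's tunnel canonical operator \cite{Mas}, which Dobrokhotov, Kolokoltsov and Maslov \cite{DKM} applied to the lowest eigenfunctions of Schr\"odinger operators. They also appear in heat kernel asymptotics at the cut locus \cite{Mol,BBN}. Our integral is of Maslov's type. It needs only one chart because of the mechanism behind the Lasry--Lions regularization \cite{LL,Ber}. The analytic estimates use the method of nested domains \cite{Sj}.

We work under Hypotheses 1.1 and 1.2 of \cite{KR5}, which read as follows.

\begin{hyp}\label{hyp1}
\begin{enumerate}
\item The $a_\eta(\cdot\,;\ep)$ are smooth and real, and $a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$. There are smooth functions $a_\eta^{(k)}$ such that for all $N\ge0$, $c>0$ and $\alpha\in\N^n$
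\[
\sum_\eta e^{c|\eta|}\sup_{x\in\R^n}\Bigl|\partial_x^\alpha\Bigl(a_\eta(x;\ep)-\sum_{k<N}\ep^ka^{(k)}_\eta(x)\Bigr)\Bigr|=O(\ep^N).
\]
\item We have $\sum_\eta a_\eta^{(0)}=0$ and $\kappa_\eta:=-a^{(0)}_\eta\ge0$ for $\eta\ne0$. We put $\kappa_0=0$. For every $x$, the vectors $\eta$ with $\kappa_\eta(x)>0$ span $\R^n$.
\item $V_\ep$ is smooth, real and polynomially bounded, and $V_\ep\sim\sum_k\ep^kV_k$ locally uniformly with smooth $V_k$. There are $R_0,c_V>0$ with $V_\ep(x)\ge c_V$ for $|x|\ge R_0$. The function $V_0\ge0$ vanishes on a finite set $\cW\ne\emptyset$ of non-degenerate minima, the wells.
\item $\sum_\eta\kappa_\eta(w)(1-\cos\eta\cdot\xi)>0$ for $w\in\cW$ and $\xi\in\R^n\setminus2\pi\Z^n$.
\end{enumerate}
\end{hyp}

By (a), $\kappa_\eta=\kappa_{-\eta}$. The associated Hamiltonian, Lagrangian and Finsler function are
\begin{gather*}
h(x,\xi)=\sum_\eta\kappa_\eta(x)(\cosh\eta\cdot\xi-1)-V_0(x),\\
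L(x,\dot x)=\sup_\xi\bigl(\xi\cdot\dot x-h(x,\xi)\bigr),\qquad
\ell(x,\dot x)=\sup\{\xi\cdot\dot x\mid h(x,\xi)\le0\}.
\end{gather*}
Locally in $x$, $h$ is uniformly convex in $\xi$, so $L$ is smooth. We have $L\ge V_0$ and $L\ge\ell$, and $L=\ell=\xi\cdot\dot x$ on Hamiltonian orbits of energy zero. Let $d(x,y)$ be the infimum of the $\ell$-lengths of curves from $x$ to $y$. This metric is locally Lipschitz. Its closed balls are compact, because $\ell\ge c|\dot x|$ outside any neighbourhood of $\cW$. Hence shortest paths exist. For $G\subset\R^n$ we set
\[
d(x)=\min_{w\in\cW}d(w,x),\qquad d_G(x)=\inf_{z\in G}\bigl(d(z)+d(z,x)\bigr).
\]

A \emph{ray} to $x$ is a shortest path from $\cW$ to $x$. For compact $K$, let $\hat K$ be the union of $\cW$ and all rays to points of $K$. Let $F_t$ be the Hamiltonian flow of $h$, let $\pi(x,\xi)=x$, and let $\Lambda_+$ be the union of the unstable manifolds of the points $(w,0)$, $w\in\cW$. By Proposition \ref{geo}, every ray lifts to an orbit $(F_t\rho)_{t\le0}$ in $\Lambda_+$. We call the ray \emph{non-focal} if $\pi:\Lambda_+\to\R^n$ is a local diffeomorphism at $\rho$.

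Put $B_w=\frac12\sum_\eta\kappa_\eta(w)\eta\eta^T$ and $A_w=\frac12D^2V_0(w)$, and denote the eigenvalues of $B_wA_w$ by $\lambda_{w,i}^2$, with $\lambda_{w,i}>0$. The \emph{levels} of the harmonic approximation are
\[
E_{w,\alpha}=e_w+\sum_{i=1}^n(2\alpha_i+1)\lambda_{w,i},\qquad e_w=V_1(w)+\sum_\eta a^{(1)}_\eta(w),\qquad\alpha\in\N^n.
\]
For a level $E$, let $m$ be the number of pairs $(w,\alpha)$ with $E_{w,\alpha}=E$, and let $p$ be the largest $|\alpha|$ among them. Fix $\delta_E>0$ smaller than half the distance from $E$ to the other levels.

The Dirichlet operator $H_\ep^M$ is the compression of $H_\ep$ to $\ell^2(M_\ep)$.

\begin{hyp}\label{hyp2}
The set $M\subset\R^n$ is closed and $\cW\subset\mathring M$.
\end{hyp}

Wells outside $M$ can be removed by adding to $V_\ep$ a bump function supported off $M$, which does not change $H^M_\ep$. So we only require that $M$ contain a well and have none on its boundary. We put $d_\partial=d_{\R^n\setminus M}$. Then $d_\partial\ge d$, with equality at $x$ exactly if some ray to $x$ is not contained in $\mathring M$. The case $M=\R^n$, $d_\partial=\infty$, is allowed.

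The next hypothesis is optional. It refers to a given compact set $K$.

\begin{hyp}\label{hyp3}
The functions $a_\eta(x;\ep)$ and $V_\ep(x)$ extend holomorphically in $(x,\ep)$ to a complex neighbourhood of $\hat K\times\{0\}$, on which $\sum_\eta e^{c|\eta|}\sup|a_\eta|<\infty$ for every $c$.
\end{hyp}

We call a quantity \emph{negligible} if it is $O(\ep^\infty)$ and, when Hypothesis \ref{hyp3} holds, $O(e^{-c/\ep})$ for some $c>0$. The letter $\omega$ stands for positive negligible functions of $\ep$. The constants $c,C>0$ are independent of $\ep$, which is always taken small.

Our first result provides the approximate eigenfunctions.

\begin{theo}\label{quasi}
Assume Hypothesis \ref{hyp1}, let $E$ be a level and let $K\subset\R^n$ be compact. For every sufficiently small $s>0$ there are an open set $\cY\subset\R^n$, real functions $\phi\in C^\infty(\cY)$ and $\chi\in C_0^\infty(\cY)$, a row $\beta\sim\sum_k\ep^k\beta_k$ of $m$ smooth real functions on $\cY$ with linearly independent leading terms, and a real $m\times m$ matrix $\cE\sim\sum_k\ep^k\cE_k$ with $\spec\cE_0=\{E\}$, such that
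\begin{equation}\label{U}
\Psi(x,y)=\phi(y)+\frac{|x-y|^2}{2s},\qquad
U(x)=(2\pi s\ep)^{-n/2}\int e^{-\Psi(x,y)/\ep}\chi(y)\beta(y;\ep)\,dy
\end{equation}
have the following properties.
\begin{enumerate}
\item For $x\in\hat K$ we have $\min_y\Psi(x,y)=d(x)$. The minimum points correspond bijectively to the rays to $x$, and $\chi=1$ near them. A minimum is non-degenerate if and only if its ray is non-focal.
\item $|H_\ep U-\ep U\cE|\le\omega\,e^{-d/\ep}$ on a fixed neighbourhood $\cN$ of $\hat K$.
\item If all rays to $x_0\in\mathring K$ are non-focal, then their number $k$ is finite, and near $x_0$
\[
U=\sum_{i=1}^ke^{-d_i/\ep}\,b^i+O\bigl(e^{-(d+c)/\ep}\bigr).
\]
Here the $d_i$ are smooth, $h(x,\nabla d_i)=0$, $d=\min_id_i$, and $b^i\sim\sum_j\ep^jb^i_j$ in $C^\infty$ with $b_0^i(x)=\det(1-sD^2d_i(x))^{1/2}\beta_0(x-s\nabla d_i(x))$.
\item Under Hypothesis \ref{hyp3}, $\phi$ and the $\beta_k$ are analytic, $\sup|\beta_k|+|\cE_k|\le C^{k+1}k^k$, and $\beta$, $\cE$ are the partial sums over $k<c/\ep$.
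\end{enumerate}
\end{theo}

The main result compares $U$ with the exact eigenfunctions.

\begin{theo}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, let $E$ be a level and let $K\subset\R^n$ be compact. Let $U$ and $\cE$ be constructed in Theorem \ref{quasi}, with $s$ sufficiently small. Then the spectrum of $H^M_\ep$ in $[\ep(E-\delta_E),\ep(E+\delta_E)]$ consists of exactly $m$ eigenvalues, counted with multiplicity. If $v$ is a real normalized eigenfunction for one of them, $\mu$, then there is $\bc\in\R^m$ with
\begin{equation}\label{cbound}
C^{-1}\ep^{n/4}\le|\bc|\le C\ep^{n/4-p/2},\qquad|(\ep\cE-\mu)\bc|\le\omega,
\end{equation}
such that for all $x\in K\cap M_\ep$
\begin{equation}\label{est}
|v(x)-U(x)\bc|\le\omega\,e^{-d(x)/\ep}+C\ep^{-N_0}e^{-d_\partial(x)/\ep}.
\end{equation}
The constants $C,N_0$ and the negligible function $\omega$ do not depend on $v$.
\end{theo}

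If all rays to $K$ lie in $\mathring M$, then $d_\partial>d$ on $K$, and \eqref{est} gives
\begin{equation}\label{new}
\sup_{K_\ep}\,e^{d/\ep}|v-U\bc|=
\begin{cases}O(\ep^\infty)&\text{for smooth coefficients,}\\ O(e^{-c/\ep})&\text{under Hypothesis \ref{hyp3}.}\end{cases}
\end{equation}
In the setting of \cite{KR5}, each point of $\mathring M$ is reached by a single ray, which is non-focal and lies in $\mathring M$. There Theorem \ref{quasi}(c) with $k=1$ turns \eqref{new} into a pointwise form of \eqref{old}. In general, \eqref{new} holds whatever the structure of the cut locus. It yields the following bounds.

\begin{cor}\label{bounds}
In Theorem \ref{main}, suppose that all rays to $K$ lie in $\mathring M$. Then
\[
|v|\le C\ep^{\frac n4-\frac{n-1}2-\frac p2}e^{-d/\ep}\quad\text{on }K_\ep .
\]
If there is one well and $E$ is the lowest level, then, up to the sign of $v$,
\begin{equation}\label{two}
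C^{-1}\ep^{\frac n4}\le e^{d/\ep}v\le C\ep^{\frac n4-\frac{n-1}2}\quad\text{on }K_\ep.
\end{equation}
In every dimension both exponents in \eqref{two} are optimal, even if $T_\ep$ is the discrete Laplacian.
\end{cor}

The last term in \eqref{est} cannot be omitted. The next theorem identifies the effect that it measures.

\begin{theo}\label{layer}
In Theorem \ref{main}, let $x_0\in\partial M\cap\mathring K$, and let $M=\{r\ge0\}$ near $x_0$ with $r\in C^1$ and $\nabla r\ne0$. Suppose that there is only one ray to $x_0$. Suppose that it is non-focal, lies in $\mathring M$ except for its end point, and is transversal to $\partial M$. For $x$ near $x_0$ let $(S_t)$ be the random walk on $\Z^n$, started at $0$, which jumps by $\eta$ at rate $\kappa_\eta(x)e^{-\eta\cdot\nabla d(x)}$, and put
\[
\mathfrak s_\ep(x)=\mathbb P\bigl(x+\ep S_t\in M\text{ for }0\le t\le\log^2\ep\bigr).
\]
Then, uniformly for $x\in M_\ep$ in a fixed neighbourhood of $x_0$:
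\begin{enumerate}
\item $d_\partial(x)\ge d(x)+c\,r(x)$;
\item $v(x)=e^{-d(x)/\ep}\bigl(\mathfrak s_\ep(x)\,b^1_0(x)\bc+O(\ep\log^4\ep)|\bc|\bigr)$;
\item $\mathfrak s_\ep(x)\ge c$, and $1-\mathfrak s_\ep(x)\ge ce^{-Cr(x)/\ep}$ if $r(x)\le\ep|\log\ep|$.
\end{enumerate}
\end{theo}

For the ground state of one well, the relative error of $U\bc$ is therefore $O(\ep^N)$ where $r\ge C_N\ep|\log\ep|$, and at least $\sqrt\ep$ where $r\le c\,\ep|\log\ep|$. So \eqref{est} locates the boundary layer up to a constant factor.

Remark \ref{intrinsic} extends \eqref{new} to all points whose shortest paths \emph{within $M$} avoid $\partial M$. We do not obtain asymptotics at points reached by paths that graze or follow $\partial M$, and there \eqref{est} is only an upper bound. We also note that $d$ is the distance to the nearest well of $M$, so \eqref{est} says little near a well at which $v$ is exponentially small.

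The paper is organized as follows. Theorem \ref{quasi} is proved in Section \ref{sec2}. Section \ref{sec3} establishes an Agmon estimate for Lipschitz weights and deduces Theorem \ref{main}. Corollary \ref{bounds} and Theorem \ref{layer} are proved in Sections \ref{sec4} and \ref{sec5}. The Appendix states the earlier results that we use.

\section{Proof of Theorem \ref{quasi}}\label{sec2}

After adding to $K$ a small sublevel set of $d$, we may assume that $K$ is a neighbourhood of $\cW$. Let $\B$ be any closed ball centred at $0$ that contains all points within Euclidean distance $2$ of $\hat K$. How small $s$ must be will depend on $\B$.

\step{1: The outgoing manifold}
Take $\delta$ as in Proposition \ref{geo} and put $\Lambda_\delta=\{(x,\nabla d(x))\mid d(x)<\delta\}$. Along a ray, $d$ increases at the rate $L\ge V_0$. Hence there is $t_*$ such that each ray to $K$ spends less than time $t_*$ in $\{d\ge\delta/2\}$. Let $\Lambda\subset\Lambda_+$ be the image of $\Lambda_\delta$ under $F_{t_*}$, where that map is defined. This is an embedded Lagrangian submanifold contained in $\{h=0\}$ and invariant under the backward flow. The action
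\[
\cA(\rho)=\int_{-\infty}^0\xi(t)\cdot\dot x(t)\,dt,\qquad(x(t),\xi(t))=F_t\rho,
\]
is smooth on $\Lambda$, with differential $\xi\cdot dx$. It is the length of the curve $x(t)$. So $\cA(\rho)\ge d(\pi\rho)$, with equality exactly if this curve is a ray.

The end points of the lifted rays to $K$ form a compact subset of $\Lambda$. Indeed, their backward orbits stay in the compact set $\{h=0,\ d\le\max_Kd\}$ and are in $\Lambda_{\delta/2}$ at time $-t_*$, and the equation $\cA=d\circ\pi$ persists under limits. Hence the union $\Lambda_K$ of all lifted rays to $K$ is compact and backward invariant. A ray to a point of $\hat K=\pi\Lambda_K$ can be continued to a ray to $K$, so
\begin{equation}\label{LK}
\Lambda_K=\{\rho\in\Lambda\mid\pi\rho\in\hat K,\ \cA(\rho)=d(\pi\rho)\}.
\end{equation}

Let $\Lambda'$ be a relatively compact neighbourhood of $\Lambda_K$ in $\Lambda$. There is $C_0>0$ such that
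\begin{equation}\label{semi}
d(x')\le\cA(\rho)+\xi\cdot(x'-x)+C_0|x'-x|^2,\qquad\rho=(x,\xi)\in\Lambda',\ x'\in\B.
\end{equation}
To see this, replace $x(t)$ by $x(t)+(1+t)(x'-x)$ for $-1\le t\le0$. By Taylor's formula and the Euler--Lagrange equation, $\int L\,dt$ changes by $\xi\cdot(x'-x)+O(|x'-x|^2)$. The new curve joins $\cW$ to $x'$, and $L\ge\ell$.

\step{2: The phase}
Let $0<s\le1/(4C_0)$, and define on $\Lambda'$
\[
Y(x,\xi)=x-s\xi,\qquad\tilde\phi=\cA-\tfrac s2|\xi|^2.
\]
For $\rho=(x,\xi)\in\Lambda'$ and $x'\in\B$, inequality \eqref{semi} gives
\begin{equation}\label{pre}
\tilde\phi(\rho)+\frac{|x'-Y\rho|^2}{2s}=\cA(\rho)+\xi\cdot(x'-x)+\frac{|x'-x|^2}{2s}\ge d(x')+\frac{|x'-x|^2}{4s}.
\end{equation}

The map $Y$ is injective on $\Lambda_K$. Indeed, let $\rho,\rho'\in\Lambda_K$ have the same image $y$, and put $x'=\pi\rho'$. Then $d(x')=\tilde\phi(\rho')+|x'-y|^2/2s$, so \eqref{pre} yields $\tilde\phi(\rho)-\tilde\phi(\rho')\ge|x'-x|^2/4s$. By symmetry $x=x'$, and hence $\rho=\rho'$.

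The map $Y$ is also an immersion at each point of $\Lambda_K$. Let $(x(\sigma),\xi(\sigma))$ be a curve in $\Lambda'$ that lies in $\Lambda_K$ for $\sigma=0$. For $x'=x(0)$, the right hand side of \eqref{semi} along this curve is minimal at $\sigma=0$. Its second derivative there is $-\dot\xi\cdot\dot x+2C_0|\dot x|^2$, which must be non-negative. If $\dot x=s\dot\xi$, this forces $\dot x=\dot\xi=0$.

Thus $Y$ is a diffeomorphism from a neighbourhood of $\Lambda_K$ in $\Lambda'$ onto a neighbourhood of the compact set $\Sigma=Y\Lambda_K$. On the latter we put $\phi=\tilde\phi\circ Y^{-1}$. Since $d\tilde\phi=\xi\cdot dY$, we have
\[
Y^{-1}(y)=(X(y),\nabla\phi(y)),\qquad X(y):=y+s\nabla\phi(y).
\]
Now \eqref{pre} reads
\begin{equation}\label{key}
\Psi(x,y)\ge d(x)+\frac{|x-X(y)|^2}{4s},\qquad x\in\B.
\end{equation}
Moreover $\Psi(X(y),y)=\cA(Y^{-1}y)$. By \eqref{LK}, for $x\in\hat K$ we therefore have $\Psi(x,y)=d(x)$ exactly if $y\in\Sigma$ and $X(y)=x$. Finally $\partial_y^2\Psi=X'(y)/s$. This proves (a) for any $\chi$ that equals $1$ near $\Sigma$.

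\step{3: Nested neighbourhoods}
The Hamiltonian vector field is mapped by $Y$ to
\[
Z(y)=(\partial_\xi h+s\,\partial_xh)(X(y),\nabla\phi(y)).
\]
Let $\Phi_t$ be its flow. At a well, $Z(w)=0$ and $Z'(w)$ is diagonalizable with eigenvalues $2\lambda_{w,i}$. Put $\lambda=\min_{w,i}\lambda_{w,i}$.

In the smooth case we work in $\R^n$. Under Hypothesis \ref{hyp3}, $\Lambda$ is analytic near $\Lambda_K$, so $\phi$ extends holomorphically to a neighbourhood of $\Sigma$, and we work in $\C^n$, keeping the time real. In either case let $\mathcal O$ be a small neighbourhood of $\Sigma$, with compact closure in the domain of $\phi$. We construct open sets $\Omega_\sigma$, $0\le\sigma\le2$, with $\Sigma\subset\Omega_\sigma\subset\Omega_{\sigma'}\subset\mathcal O$ for $\sigma'<\sigma$, such that for $t\ge0$
\begin{gather}
\Phi_{-t}\Omega_\sigma\subset\Omega_{\min(\sigma+t,2)},\qquad
\dist(\Omega_\sigma,\Omega_{\sigma'}^c)\ge c(\sigma-\sigma'),\label{nest}\\
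\dist(\Phi_{-t}y,\cW)\le Ce^{-\lambda t},\qquad y\in\Omega_0.\label{contr}
\end{gather}

Choose small closed balls around the wells, in norms adapted to $Z'(w)$, which the backward flow contracts at rate at least $\lambda$. Let $\Sigma'$ be their union with $\Sigma$. It has a compact neighbourhood $\mathcal O'$ whose backward orbits stay in $\mathcal O$ and enter the balls within a bounded time. On $\mathcal O'$ the function
\[
\Gamma(y)=\sup_{t\ge0}e^t\dist(\Phi_{-t}y,\Sigma')
\]
is Lipschitz, since only bounded $t$ contribute. It vanishes on $\Sigma'$, dominates $\dist(\cdot,\Sigma')$, and satisfies $\Gamma\circ\Phi_{-t}\le e^{-t}\Gamma$. For small $\delta_1>0$ the sets $\Omega_\sigma=\{y\in\mathcal O'\mid\Gamma(y)<\delta_1e^{-\sigma}\}$ have the required properties. We put $\cY=\Omega_2\cap\R^n$.

\step{4: Reduction to transport equations}
The operator $H_\ep$ acts on a Gaussian by multiplication. Namely, $H_\ep e^{-\Psi(\cdot,y)/\ep}=q\,e^{-\Psi(\cdot,y)/\ep}$ with
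\begin{equation}\label{q}
q(x,y;\ep)=\sum_\eta a_\eta(x;\ep)\exp\Bigl(-\frac{\eta\cdot(x-y)}s-\frac{\ep|\eta|^2}{2s}\Bigr)+V_\ep(x).
\end{equation}
Locally uniformly $q\sim\sum_j\ep^jq_j$, where $q_0=-h(x,(x-y)/s)$. Put $z=x-X(y)=-s\nabla_y\Psi$. For a vector valued function $g(x,y)$ we have
\begin{equation}\label{parts}
e^{-\Psi/\ep}\,(z\cdot g+s\ep\dv_yg)=s\ep\dv_y(e^{-\Psi/\ep}g).
\end{equation}
We therefore look for formal power series $\beta(y)$, $\cE$ and $g(x,y)$ in $\ep$ with
\begin{equation}\label{formal}
q\beta-\ep\beta\cE=z\cdot g+s\ep\dv_yg.
\end{equation}

Fix a small $r_0>0$ and let $\mathcal D_\sigma=\{(x,y)\mid y\in\Omega_\sigma,\ \max_i|z_i|<(3-\sigma)r_0\}$. For a function $u$ on $\mathcal D_0$ put $u^\flat(y)=u(X(y),y)$. Regarding $u$ for the moment as a function of $z$ and $y$, define
\[
(Qu)_i=\frac{u(z_1,\dots,z_i,0,\dots,0;y)-u(z_1,\dots,z_{i-1},0,\dots,0;y)}{z_i}.
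\]
Then $u=u^\flat+z\cdot Qu$. Let $Du=-s\dv_yQu$, where derivatives in $y$ are always taken at fixed $x$.

Given $\beta$, set $u=\sum_i\ep^iD^i(q\beta)$ and $g=Qu$. Then
\[
q\beta=u-\ep Du=u^\flat+z\cdot g+s\ep\dv_yg.
\]
The eikonal equation gives $q_0^\flat=0$. Hence $u^\flat=\ep\sum_k\ep^k\cL_k\beta$, where
\begin{equation}\label{Lk}
\cL_kf=\sum_{i+j=k+1}\bigl(D^i(q_jf)\bigr)^\flat,
\end{equation}
and \eqref{formal} holds as soon as
\begin{equation}\label{transport}
\sum_{j=0}^k\cL_j\beta_{k-j}=\sum_{j=0}^k\beta_{k-j}\cE_j,\qquad k\ge0.
\end{equation}

To compute $\cL_0$, put $g^0=Qq_0$. Since $q_0=z\cdot g^0$, we have $-s(g^0)^\flat=-s(\nabla_xq_0)^\flat=Z$. Therefore
\[
\cL_0=Z\cdot\nabla+c_0,\qquad c_0=(q_1-s\dv_yg^0)^\flat .
\]
Write $\theta=\sum_{i,k}X'_{ik}\,\partial_{x_k}g^0_i$, and recall that $X'$ is symmetric. On $z=0$, differentiating $Z=-s(g^0)^\flat$ and $q_0=z\cdot g^0$ gives
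\[
\dv Z=-s(\dv_yg^0+\theta),\qquad\sum_i\partial_{x_i}\partial_{y_i}q_0=\dv_yg^0-\theta .
\]
Hence $c_0=q_1^\flat+\frac12\dv Z-\frac s2\sum_i(\partial_{x_i}\partial_{y_i}q_0)^\flat$. At a well, the three terms equal $e_w+\tr B_w/s$, $\sum_i\lambda_{w,i}$ and $-\tr B_w/s$. Thus $c_0(w)=E_{w,0}$.

\step{5: Solution of the transport equations}
Let $\cF$ be the space of smooth, respectively holomorphic, functions on $\Omega_0$. Let $\cF_j$ consist of those that are $O(|y-w|^j)$ at every well. The operator $\cL_0$ preserves $\cF_j$, and its eigenvalues on $\cF_j/\cF_{j+1}$ are the $E_{w,\alpha}$ with $|\alpha|=j$. Fix $N>p$ with $N\lambda>\sup|c_0|+|E|+1$. Then $\cF/\cF_N=\mathcal J\oplus\mathcal J'$, where $\mathcal J$ is the generalized eigenspace of $\cL_0$ for $E$, of dimension $m$, and $\mathcal J'$ is the sum of the others. Represent a real basis of $\mathcal J$ by a row $\beta_*$ of polynomials, and let $\cE_0$ be the matrix of $\cL_0$ in this basis.

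For a row $f\in\cF_N^m$ put
\begin{equation}\label{R}
\mathcal Rf(y)=\int_0^\infty\exp\Bigl(-\int_0^tc_0(\Phi_{-t'}y)\,dt'\Bigr)f(\Phi_{-t}y)\,e^{t\cE_0}\,dt.
\end{equation}
By \eqref{contr} and the variational equations, all derivatives of $\Phi_{-t}$ are $O(e^{-\lambda t})$. So $f\circ\Phi_{-t}$ and all its derivatives are $O(e^{-N\lambda t})$, locally uniformly. Also $|e^{t\cE_0}|\le Ce^{(|E|+1)t}$. Hence \eqref{R} converges with all derivatives, $\mathcal Rf\in\cF_N^m$, and $\cL_0\mathcal Rf-(\mathcal Rf)\cE_0=f$. In particular
\[
\beta_0=\beta_*-\mathcal R(\cL_0\beta_*-\beta_*\cE_0)
\]
solves \eqref{transport} for $k=0$. Since $E$ is not an eigenvalue of $\cL_0$ on $\cF_{p+1}/\cF_N$,
\begin{equation}\label{jets}
\text{the jets of order $p$ of $\beta_0\bc$ at the wells determine }\bc\in\R^m.
\end{equation}

Now let $f\in\cF^m$ be arbitrary. The spectra of $\cL_0|_{\mathcal J'}$ and $\cE_0$ are disjoint, and $\beta_0$ represents a basis of $\mathcal J$. So there are a row $\varpi$ of polynomials and a matrix $\cE'$, both depending linearly on $f$ modulo $\cF_N$, such that
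\[
f':=f-(\cL_0\varpi-\varpi\cE_0-\beta_0\cE')\in\cF_N^m .
\]
The pair $\cS f=(\beta',\cE')$ with $\beta'=\varpi+\mathcal Rf'$ satisfies $\cL_0\beta'-\beta'\cE_0-\beta_0\cE'=f$. Thus \eqref{transport} is solved by the recursion
\begin{equation}\label{rec}
(\beta_k,\cE_k)=\cS\Bigl(-\sum_{j=1}^k\cL_j\beta_{k-j}+\sum_{j=1}^{k-1}\beta_{k-j}\cE_j\Bigr),\qquad k\ge1.
\end{equation}

\step{6: Analytic estimates}
In this step we assume Hypothesis \ref{hyp3}. Let $\|\cdot\|_\sigma$ be the supremum norm on $\Omega_\sigma$ or $\mathcal D_\sigma$, put $\|(\beta',\cE')\|_\sigma=\|\beta'\|_\sigma+|\cE'|$, and set $0^0=1$.

Expand $a_\eta$, $V_\ep$ and $e^{-\ep|\eta|^2/2s}$ in \eqref{q} in powers of $\ep$. Cauchy's inequalities and the bound $|\eta|^{2l}/l!\le(2l)^le^{|\eta|}$ give
\begin{equation}\label{qj}
\|q_j\|_0\le C^{j+1}j^j,\qquad\Bigl|q-\sum_{j<J}\ep^jq_j\Bigr|\le C(CJ\ep)^J .
\end{equation}
The second bound holds at the real points of $\mathcal D_0$. It uses that the Taylor remainder of order $l$ of $e^{-t}$ is at most $t^l/l!$ for $t\ge0$.

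By the Schwarz lemma, $\|Qu\|_\sigma\le C\|u\|_\sigma$. By \eqref{nest} and Cauchy's inequalities, $\|Du\|_\sigma\le C(\sigma-\sigma')^{-1}\|u\|_{\sigma'}$. Dividing $[\sigma',\sigma]$ into $i$ equal parts and using \eqref{Lk} and \eqref{qj}, we obtain for $0\le\sigma'<\sigma\le2$
\begin{equation}\label{Lest}
\|D^iu\|_\sigma\le\Bigl(\frac{Ci}{\sigma-\sigma'}\Bigr)^i\|u\|_{\sigma'},\qquad
\|\cL_jf\|_\sigma\le\Bigl(\frac{C(j+1)}{\sigma-\sigma'}\Bigr)^{j+1}\|f\|_{\sigma'}.
\end{equation}

Next we claim that
\begin{equation}\label{Sest}
\|\cS f\|_\sigma\le C\int_\sigma^2\|f\|_t\,dt,\qquad0<\sigma\le1.
\end{equation}
Indeed $\|\varpi\|_0+|\cE'|\le C\|f\|_2$, so $\|f'\|_t\le C\|f\|_t$. For $y\in\Omega_\sigma$ and $t\le2-\sigma$, the integrand of $\mathcal Rf'$ is at most $C\|f'\|_{\sigma+t}$ by \eqref{nest}. For larger $t$ we use \eqref{contr} and the inequality $|f'|\le C\|f'\|_2\dist(\cdot,\cW)^N$ on $\Omega_2$. These $t$ contribute at most $C\|f'\|_2$. Since $\|f\|_2\le\int_1^2\|f\|_t\,dt$, \eqref{Sest} follows.

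Combining \eqref{Lest} and \eqref{Sest}, we get for $j\ge1$ and $0\le\sigma'<\sigma\le1$
\begin{equation}\label{SL}
\|\cS\cL_jf\|_\sigma\le\Bigl(\frac{Cj}{\sigma-\sigma'}\Bigr)^j\|f\|_{\sigma'} .
\end{equation}
Put $\nu_0=\|\beta_0\|_0$ and $\nu_k=\sup_{0<\sigma\le1}(\sigma/k)^k\|(\beta_k,\cE_k)\|_\sigma$ for $k\ge1$. In \eqref{rec}, apply \eqref{SL} with $\sigma'=\sigma(k-j)/k$ to the first sum. To the second sum apply \eqref{Sest} and $j^j(k-j)^{k-j}\le k^k$. The result is
\[
\nu_k\le\sum_{j=1}^kC^j\nu_{k-j}+C\sum_{j=1}^{k-1}\nu_j\nu_{k-j}.
\]
So $\sum_{k\ge1}\nu_kt^k$ is majorized by the solution $\nu(t)$, $\nu(0)=0$, of
\[
\nu=\frac{Ct}{1-Ct}(\nu_0+\nu)+C\nu^2 .
\]
This solution is analytic near $0$ by the implicit function theorem. Hence $\|\beta_k\|_1+|\cE_k|\le C^{k+1}k^k$. By \eqref{qj} and \eqref{Lest}, the coefficients of $g$ and $\dv_yg$ obey bounds of the same form on $\mathcal D_2$.

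\step{7: The remainder}
In the smooth case let $\beta$, $\cE$, $g$ be Borel sums of the formal series. In the analytic case let them be the partial sums over $k<J$, with $J=\lceil c/\ep\rceil$ and $c$ small. This gives (d). In both cases they are bounded, and \eqref{formal} holds up to a negligible error on compact subsets of the real part of $\mathcal D_2$. In the analytic case this error is $O(J^2(CJ\ep)^J)$, by Step 6.

Choose $\chi\in C_0^\infty(\cY)$ with $0\le\chi\le1$ and $\chi=1$ near $\Sigma$. Choose a cut-off $\chi_1(z)$ that equals $1$ near $0$ and is supported in $\max_i|z_i|<r_0$. By \eqref{q}, \eqref{parts} and integration by parts, for $x\in\B$ the row $(2\pi s\ep)^{n/2}(H_\ep U-\ep U\cE)(x)$ equals
\[
\int e^{-\Psi/\ep}\Bigl(\chi(1-\chi_1)(q\beta-\ep\beta\cE)-s\ep\,\nabla_y(\chi\chi_1)\cdot g+\chi\chi_1O(\omega)\Bigr)dy .
\]
The first two terms vanish unless $|z|\ge c$ or $y\in\supp\nabla\chi$. If $|z|\ge c$, then $\Psi\ge d+c$ by \eqref{key}. On $\hat K\times\supp\nabla\chi$ we have $\Psi>d$ by Step 2. Hence $\Psi\ge d+c$ on $\cN\times\supp\nabla\chi$ for a compact neighbourhood $\cN$ of $\hat K$, which we take within distance $1$ of $\hat K$. Together with \eqref{key} this proves (b). We also record the consequence of \eqref{key} that
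\begin{equation}\label{crude}
|U|\le C\ep^{-n/2}e^{-d/\ep}\ \text{ on }\B,\qquad|U|\le Ce^{C/\ep}\ \text{ on }\R^n.
\end{equation}

Finally let $x_0$ be as in (c). The minimum points of $\Psi(x_0,\cdot)$ form a compact set and are non-degenerate, so there are finitely many. For $x$ near $x_0$ they continue to local minima $y_i(x)$ with $X(y_i(x))=x$, and $\Psi\ge d+c$ outside small neighbourhoods of them. Put $d_i(x)=\Psi(x,y_i(x))$. Then $d=\min_id_i$ and $\nabla d_i=\nabla\phi(y_i)$, so $h(x,\nabla d_i)=0$ and $X'(y_i)=(1-sD^2d_i)^{-1}$. Laplace's method with the parameter $x$ gives (c). \qed

\section{Proof of Theorem \ref{main}}\label{sec3}

The Agmon estimates of \cite{KR1,KR5} require a weight of class $C^2$. We first show that a Lipschitz weight costs only a power of $\ep$. In the next two lemmas $\B_0$ is a closed ball, $M'\subset\B_0$, $|\mu|\le R\ep$, and
\[
P=\ep^{-1}(H_\ep^{M'}-\mu).
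\]
Operator norms refer to $\ell^\infty(M'_\ep)$, and the constants do not depend on $M'$ or $\mu$.

\begin{Lem}\label{semigroup}
Let $\psi$ be smooth on $[0,t_1]\times\B_0$ with $|\nabla_x\psi|+|D_x^2\psi|\le C_1$. Suppose that $\partial_t\psi+h(x,\nabla_x\psi)\le0$ for $x\in M'$. Then
\[
\bigl\|e^{\psi(t)/\ep}e^{-tP}e^{-\psi(0)/\ep}\bigr\|\le e^{Ct},\qquad0\le t\le t_1,
\]
where $C$ depends only on $C_1$, $R$, $\B_0$ and the operator.
\end{Lem}

\begin{proof}
The operator in question is the propagator of a finite linear system $\dot f=\mathsf G(t)f$. It suffices to bound $\mathsf G_{xx}+\sum_{y\ne x}|\mathsf G_{xy}|$ from above by $C$. Multiplied by $\ep$, this quantity equals
\[
\partial_t\psi-a_0-V_\ep+\mu+\sum_{\eta\ne0,\ x+\ep\eta\in M'}|a_\eta|\,e^{(\psi(t,x)-\psi(t,x+\ep\eta))/\ep}.
\]
The exponential is $e^{-\eta\cdot\nabla_x\psi}+O(\ep|\eta|^2e^{C_1|\eta|})$. By Hypothesis \ref{hyp1}, the whole expression is therefore at most $\partial_t\psi+h(x,\nabla_x\psi)+C\ep$.
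\end{proof}

\begin{Lem}\label{kernel}
There is $t_0>0$ such that the matrix elements of $e^{-tP}$ satisfy
\[
|e^{-tP}(x,y)|\le Ce^{-d(x,y)/\ep},\qquad0\le t\le t_0,\ x,y\in M'_\ep.
\]
\end{Lem}

\begin{proof}
Choose $R_1$ with $d(z,z')\le R_1|z-z'|$ on a larger concentric ball $\B_1$. For $|\zeta|\le R_1$ solve
\[
\partial_t\psi_\zeta+h(x,\nabla_x\psi_\zeta)=0,\qquad\psi_\zeta(0,x)=\zeta\cdot x,
\]
by the method of characteristics. For small $t_0$ the solution is smooth in $(t,x,\zeta)$ for $t\le t_0$ and $x\in\B_0$, and the characteristics stay in $\B_1$. Let $z$ be the initial point of the characteristic through $(t,x)$. Then
\[
\psi_\zeta(t,x)=\zeta\cdot z+\int_0^tL\,dt'\ge\zeta\cdot z+d(z,x).
\]
Moreover $\nabla_\zeta\psi_\zeta(t,x)=z$, since $\nabla_\zeta\psi_\zeta$ is constant along characteristics.

Given $t,x,y$, choose $\zeta$ to maximize $\psi_\zeta(t,x)-\zeta\cdot y$ over $|\zeta|\le R_1$. Then either $z=y$, or $|\zeta|=R_1$ and $z-y$ is a positive multiple of $\zeta$. In both cases $\zeta\cdot(z-y)=R_1|z-y|\ge d(y,z)$. Consequently
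\[
\psi_\zeta(t,x)-\zeta\cdot y\ge d(y,z)+d(z,x)\ge d(x,y).
\]
Now apply Lemma \ref{semigroup} to $\psi_\zeta$.
\end{proof}

\begin{prop}\label{agmon}
Let $M_0$ be compact and $R,\delta>0$. There are $C,N_1$ with the following property. If $\varphi:\R^n\to\R$ satisfies
\[
|\varphi(x)-\varphi(y)|\le d(x,y),\qquad\min(d,\delta)\le\varphi\le d,
\]
then for all $|\mu|\le R\ep$ and all functions $f$ on $M_{0,\ep}$
\begin{equation}\label{agm}
\|e^{\varphi/\ep}f\|_\infty\le C\ep^{-N_1}\Bigl(\|f\|_\infty+\|e^{\varphi/\ep}(H_\ep^{M_0}-\mu)f\|_\infty\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We may decrease $\delta$ so that $d$ is smooth on $\{d<2\delta\}$. We shall twice use the identity
\begin{equation}\label{duh}
f=e^{-tP}f+\int_0^te^{-t'P}Pf\,dt'.
\end{equation}

We begin near the wells, with $M'=M_0$. Let $\varphi_1=\vartheta(d)$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta(t)=t$ for $t\le\delta/2$, and $\vartheta$ is constant for $t\ge\delta$. Then $\varphi_1$ is smooth, $\varphi_1\le\varphi$, and $h(x,\nabla\varphi_1)\le0$ by convexity. Choose $c>0$ with $V_0\ge c\varphi_1$ on $M_0$. Again by convexity, $\psi=(1-e^{-ct})\varphi_1$ satisfies
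\[
\partial_t\psi+h(x,\nabla_x\psi)\le ce^{-ct}\varphi_1-e^{-ct}V_0\le0\quad\text{on }M_0.
\]
For $t=c^{-1}|\log\ep|$ we have $\psi(t)=(1-\ep)\varphi_1$ and $\psi(0)=0$. Use \eqref{duh} with this $t$. Apply Lemma \ref{semigroup} with $\psi$ to the first term and with $\varphi_1$ to the second. This gives \eqref{agm} with $\varphi_1$ in place of $\varphi$ on the left. Thus $f_0=\id_{\{d<\delta/2\}}f$ satisfies the required bound, because $\varphi=\varphi_1$ on its support.

Now take $M'=M_0\cap\{d\ge\delta/2\}$ and $f_1=f-f_0$. Then
\[
\ep Pf_1=\id_{M'}\bigl((H_\ep^{M_0}-\mu)f-T_\ep f_0\bigr).
\]
Since $\varphi$ is Lipschitz on $M_0$, we have $\|\id_{M'}e^{\varphi/\ep}T_\ep f_0\|_\infty\le C\|e^{\varphi/\ep}f_0\|_\infty$. On $M'$ we have $V_0\ge c'>0$, so Lemma \ref{semigroup} with $\psi=c't$ gives $\|e^{-tP}\|\le e^{Ct-c't/\ep}$. For the fixed time $t=\max_{M_0}d/c'$ it follows that $\|e^{\varphi/\ep}e^{-tP}f_1\|_\infty\le C\|f\|_\infty$. The set $M'_\ep$ has $O(\ep^{-n})$ points, so Lemma \ref{kernel} yields
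\[
\|e^{\varphi/\ep}e^{-t'P}e^{-\varphi/\ep}\|\le(C\ep^{-n})^{\lceil t/t_0\rceil},\qquad0\le t'\le t.
\]
Applying \eqref{duh} to $f_1$ completes the proof.
\end{proof}

We next restrict $U$ to the lattice. Let $\tilde U=\id_{M\cap\cN}\,U$, regarded as a row of $m$ elements of $\ell^2(M_\ep)$.

\begin{Lem}\label{norms}
For $\bc\in\R^m$ we have $C^{-1}\ep^{p/2-n/4}|\bc|\le\|\tilde U\bc\|_{\ell^2}\le C\ep^{-n/4}|\bc|$.
\end{Lem}

\begin{proof}
Theorem \ref{quasi}(c) applies at each well with $k=1$, and we write $b=b^1$. Together with \eqref{crude} it gives the upper bound.

By \eqref{jets} and the formula for $b_0$, the jet of order $p$ of $b\bc$ at some well $w$ has norm at least $c|\bc|$. For $|z|\le1$, Taylor's formula gives
\[
b(w+\sqrt\ep z)\bc=\varpi(z)+O(\ep^{(p+1)/2})|\bc|,
\]
where $\varpi$ is a polynomial of degree at most $p$ with a coefficient of size at least $c\,\ep^{p/2}|\bc|$. The lattice has mesh $\sqrt\ep$ in the variable $z$. Riemann sums converge uniformly on the unit sphere of this finite-dimensional space of polynomials. So the sum of $|\varpi|^2$ over the lattice points with $|z|\le1$ is at least $c\,\ep^{p-n/2}|\bc|^2$. At these points $e^{-d/\ep}\ge c$, and the lower bound follows.
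\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step{1: Localization}
Put $\bar d=\max_Kd+1$ and $\psi(x)=\min(c_1(|x|-R_0)_+,\bar d)$. Fix $c_1>0$ so small that, on $\ell^2$,
\[
\|e^{\psi/\ep}T_\ep e^{-\psi/\ep}-T_\ep\|\le\sum_\eta\sup|a_\eta|\,(e^{c_1|\eta|}-1)\le c_V/2 .
\]
Let $v$ be a normalized eigenfunction with eigenvalue $\mu=O(\ep)$, and let $f=e^{\psi/\ep}v$. Since $T_\ep\ge-C\ep$,
\[
0=\langle f,e^{\psi/\ep}(H_\ep-\mu)e^{-\psi/\ep}f\rangle\ge\langle f,(V_\ep-C\ep-c_V/2)f\rangle .
\]
As $\psi=0$ for $|x|\le R_0$, this implies $\|f\|_{\ell^2}\le C$. In Section \ref{sec2} we take $\B$ of radius at least $R_0+\bar d/c_1$. Then
\begin{equation}\label{far}
\|\id_{\B^c}v\|_{\ell^2}\le Ce^{-\bar d/\ep}.
\end{equation}

\step{2: The residual}
Let $G=\R^n\setminus(M\cap\cN)$, so that $\inf d_G>0$. We claim that $\mathsf R=H_\ep^M\tilde U-\ep\tilde U\cE$ satisfies
\begin{equation}\label{res}
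|\mathsf R|\le\omega\,e^{-d/\ep}+C\ep^{-n/2}e^{-d_G/\ep}\quad\text{on }M_\ep\cap\B.
\end{equation}
If $x\in G$, then $d_G(x)=d(x)$ and $\mathsf R(x)=T_\ep\tilde U(x)$. The bound follows from \eqref{crude} and the Lipschitz continuity of $d$. If $x\notin G$, then by Theorem \ref{quasi}(b) it suffices to estimate $\sum_\eta a_\eta(x;\ep)U(z)$ over the points $z=x+\ep\eta\in G$. For those
\[
|U(z)|\le C\ep^{-n/2}e^{-d_G(x)/\ep}e^{C|\eta|}.
\]
For $z\in\B$ this follows from \eqref{crude} and $d(z)\ge d_G(x)-d(z,x)$. For $z\notin\B$ it follows from \eqref{crude} and $\ep|\eta|\ge1$. This proves \eqref{res}.

Outside $\B$ only jumps with $\ep|\eta|\ge1$ contribute to $\mathsf R$. Hence $\|\mathsf R\|_{\ell^2}$ is negligible.

\step{3: The spectral subspace}
Let $\Pi$ be the spectral projection of $P_0=\ep^{-1}H^M_\ep$ for $[E-\delta_E,E+\delta_E]$, and let $U'=(1-\Pi)\tilde U$. Then $P_0U'-U'\cE=\ep^{-1}(1-\Pi)\mathsf R$. On the range of $1-\Pi$, the resolvent of $P_0$ is holomorphic in $|\zeta-E|<\delta_E$, while the spectrum of $\cE$ tends to $E$. Therefore
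\[
U'=\frac1{2\pi i\ep}\oint_{|\zeta-E|=\delta_E/2}(P_0-\zeta)^{-1}(1-\Pi)\mathsf R\,(\zeta-\cE)^{-1}\,d\zeta ,
\]
and $\|U'\|_{\ell^2}$ is negligible. By Lemma \ref{norms}, the $m$ components of $\Pi\tilde U$ are linearly independent.

The same argument applies to each level below $E$, and the corresponding intervals are disjoint. By Theorem \ref{harm} and the min-max principle, the spectral subspace of $P_0$ for $(-\infty,E+\delta_E]$ has dimension at most $\#\{(w,\alpha)\mid E_{w,\alpha}\le E\}$. So $\Pi$ has rank exactly $m$, and $\Pi\tilde U$ is a basis of its range.

Write $v=\Pi\tilde U\bc$. Lemma \ref{norms} gives the bounds on $|\bc|$ in \eqref{cbound}, and $\|v-\tilde U\bc\|_{\ell^2}\le\omega$. Applying $\Pi$ to
\begin{equation}\label{Uc}
(H^M_\ep-\mu)\tilde U\bc=\tilde U(\ep\cE-\mu)\bc+\mathsf R\bc
\end{equation}
annihilates the left hand side. Using Lemma \ref{norms} again, we find that $(\ep\cE-\mu)\bc$ is negligible.

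\step{4: The weighted estimate}
Let $M_0=M\cap\B$ and $f=\id_\B v-\tilde U\bc$. By \eqref{crude}, \eqref{far}, \eqref{res} and \eqref{Uc}, there are $N_2$ and a negligible $\omega\le1$ such that $\|f\|_\infty\le\omega$ and
\[
|(H_\ep^{M_0}-\mu)f|\le C\ep^{-N_2}\bigl(\omega\,e^{-d/\ep}+e^{-d_G/\ep}+e^{-\bar d/\ep}\bigr).
\]
Put $\delta=\frac12\min(\inf d_G,\bar d)$. Increasing $\omega$, we may assume that $\theta:=\ep|\log\omega|\le\delta$. Then
\[
\varphi=\min(d,\ d_G-\theta,\ \bar d-\theta)
\]
satisfies the assumptions of Proposition \ref{agmon}, and the bracket in the last estimate is at most $3\omega e^{-\varphi/\ep}$. Hence, with $N_0=N_1+N_2$,
\[
|f|\le C\ep^{-N_0}\omega\,e^{-\varphi/\ep}\le C\ep^{-N_0}\bigl(\omega\,e^{-d/\ep}+e^{-d_G/\ep}+e^{-\bar d/\ep}\bigr).
\]
On $K\cap M_\ep$ we have $f=v-U\bc$, $\bar d\ge d+1$ and $d_G=\min(d_\partial,d_{\cN^c})$. Finally $d_{\cN^c}\ge d+c$ on $K$. Indeed, equality $d_{\cN^c}(x)=d(x)$ would put a point of the closure of $\cN^c$ on a ray to $x$, which is impossible for $x\in K$. This proves \eqref{est}.
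\end{proof}

\section{Proof of Corollary \ref{bounds}}\label{sec4}

\step{1: The bounds}
The derivative $X'$ vanishes nowhere on $\cY$. At a well it is invertible. Elsewhere $\nabla\phi\ne0$, so $X'Z=\partial_\xi h\ne0$. Hence near each point of $\supp\chi$ one component of $X$ can be used as a coordinate. By \eqref{key},
\[
\int e^{-(\Psi(x,y)-d(x))/\ep}\chi(y)\,dy\le\int e^{-|x-X(y)|^2/(4s\ep)}\chi(y)\,dy\le C\sqrt\ep .
\]
Together with \eqref{cbound} and \eqref{new}, this gives the upper bounds.

For the lowest level of one well, $m=1$ and $p=0$. The function $\beta_0$ is non-zero at the well and solves a homogeneous linear equation along the orbits of $Z$. So we may assume $\beta_0>0$ on $\cY$. For $x\in K$ and a minimum point $y_0\in\Sigma$, we have $\Psi(x,y)\le d(x)+C|y-y_0|^2$ near $y_0$. Thus $U\ge ce^{-d/\ep}$, which gives the lower bound in \eqref{two}. By Theorem \ref{quasi}(c), this order is attained near the well.

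\step{2: A focusing example}
For $n=1$ the two exponents agree. Let $n\ge2$ and $M=\R^n$, and let $T_\ep$ be the discrete Laplacian, so that $\kappa_{\pm e_i}=1$ are the only non-zero rates. Then
\[
h=k(\xi)-V(x),\qquad k(\xi)=2\sum_i(\cosh\xi_i-1).
\]
Put $\ell_0(x)=\max\{\xi\cdot x\mid k(\xi)\le1\}$. For $x\ne0$ we have $k(\nabla\ell_0(x))=1$, and $\nabla k(\nabla\ell_0(x))$ is a positive multiple of $x$.

Choose a compactly supported function $\Theta$, smooth away from $e_1$ and even in each of $x_2,\dots,x_n$, such that
\[
\Theta=|x|^2\ \text{near }0,\qquad\Theta=1-\ell_0(x-e_1)\ \text{near }e_1,\qquad\partial_1\Theta(te_1)>0\ \text{for }0<t<1.
\]
Let $W\ge0$ be smooth and equal to $1$ near infinity, with zero set a thin closed neighbourhood of the segment $[0,e_1]$. Then $V=k(\nabla\Theta)+W$ equals $1$ near $e_1$ and is smooth. Its only zero is a non-degenerate minimum at $0$. So Hypothesis \ref{hyp1} holds with $V_\ep=V$.

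Since $h(x,\nabla\Theta)\le0$, we have $d\ge\Theta$. Along an integral curve of $\nabla k(\nabla\Theta)$ in $\{W=0\}$, the length equals the increment of $\Theta$. Hence every such curve issuing from $0$ is a ray. By symmetry the segment is one of them. Near $e_1$ all integral curves run straight into $e_1$. Those arriving in a direction close to that of the segment stay close to it and converge backwards to $0$.

The final momenta of the rays to $e_1$ therefore fill an open subset of $\{k=1\}$. So the non-negative function $\Psi(e_1,\cdot)-d(e_1)$ vanishes on a piece of hypersurface in $\Sigma$. Integrating over a $\sqrt\ep$-neighbourhood of that piece gives $U(x)\ge c\,\ep^{-(n-1)/2}e^{-d(x)/\ep}$ for $|x-e_1|\le\sqrt n\,\ep$. Taking for $K$ a ball around $e_1$, we see that the upper exponent in \eqref{two} is attained. \qed

\begin{rem}\label{intrinsic}
Let $d_M(x)$ be the infimum of the lengths of curves in $M$ from $\cW$ to $x$. Suppose that $d_M$ is finite on a compact set $K\subset\mathring M$, and that all curves realizing it there lie in $\mathring M$. Then \eqref{new} and Corollary \ref{bounds} hold with $d_M$ in place of $d$, after a change of $V_\ep$ outside $M$.

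To see this, add $jW$ to $V_\ep$, where $W\ge0$ is smooth, bounded and positive exactly off $M$. This does not change $H^M_\ep$. Let $\gamma_j$ be rays for the new potentials, ending at $x_j\in K$. Their lengths are at most $d_M(x_j)$, and $d_M$ is continuous on $K$. So a subsequence converges uniformly to a curve $\gamma$. This curve stays in $M$, because the new Finsler functions tend to infinity locally uniformly off $M$. By lower semicontinuity of length it realizes $d_M$, so it lies in $\mathring M$. Hence for large $j$ all rays to $K$ lie in $\mathring M$, and the new distance equals $d_M$ on $K$.
\end{rem}

\section{Proof of Theorem \ref{layer}}\label{sec5}

By Theorem \ref{quasi}(c), $d$ is smooth near $x_0$. The mean velocity of the walk is $\bar S=-\partial_\xi h(x,\nabla d(x))$, and transversality gives $\bar S\cdot\nabla r\ge c$ near $x_0$. We write $\tau=\log^2\ep$.

\step{1: Proof of (a)}
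For small $c>0$, transversality implies $h(x,\nabla(d+cr))\le0$ near $x_0$. So $(d+cr)(x)-(d+cr)(z)\le d(z,x)$ for $x,z$ close to $x_0$. The infimum defining $d_\partial(x)$ is attained at a point $z\notin\mathring M$. As $x\to x_0$, each limit of $z$ lies on the ray to $x_0$ and therefore equals $x_0$. Since $r(z)\le0$, we obtain $d_\partial(x)=d(z)+d(z,x)\ge d(x)+cr(x)$.

\step{2: Proof of (b)}
Let $\B_0$ be a small ball centred at $x_0$. Put $f=\id_{M\cap\B_0}\,e^{d/\ep}v/|\bc|$ and $b=b^1_0\bc/|\bc|$. By (a), Theorem \ref{main} and Theorem \ref{quasi}(c), for some $N\in\N$
\begin{equation}\label{fb}
|f-b|\le C\ep+C\ep^{-N}e^{-cr/\ep}\quad\text{on }M_\ep\cap\B_0 .
\end{equation}
In particular $|f|\le C\ep^{-N}$.

Fix $x\in M_\ep$ in the concentric ball of half the radius. The generator of $x+\ep S_t$ is
\[
\mathcal Gf(x')=\sum_\eta\kappa_\eta(x)e^{-\eta\cdot\nabla d(x)}\bigl(f(x'+\ep\eta)-f(x')\bigr).
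\]
Consider the eigenvalue equation at $x'\in M_\ep$ with $|x'-x|\le C\ep\tau$, multiplied by $e^{d(x')/\ep}/|\bc|$. The jumps with $|\eta|>\tau$ contribute $O(\ep^\infty)$ to it and to $\mathcal Gf$. Here we use $|f|\le C\ep^{-N}$ for jumps within $\B_0$, and $|v|\le1$ for the others. For $0<|\eta|\le\tau$,
\[
a_\eta(x';\ep)e^{(d(x')-d(x'+\ep\eta))/\ep}=-\kappa_\eta(x)e^{-\eta\cdot\nabla d(x)}+O(\ep\tau e^{-|\eta|}).
\]
The eikonal equation gives $a_0(x';\ep)+V_\ep(x')-\mu=\sum_\eta\kappa_\eta(x)e^{-\eta\cdot\nabla d(x)}+O(\ep\tau)$. Hence
\begin{equation}\label{Gf}
|\mathcal Gf(x')|\le C\ep\tau(1+f^*(x)),\qquad f^*(x):=\sup_{|x''-x|\le C'\ep\tau}|f(x'')| .
\end{equation}

The jumps have exponential moments. So for each small $\theta>0$, the event $\sup_{t\le\tau}|S_t-t\bar S|\le\theta\tau$ has probability $1-O(e^{-c\tau})=1-O(\ep^\infty)$. On this event the walk stays within $C\ep\tau$ of $x$, and $r(x+\ep S_\tau)\ge c\,\ep\tau$. By \eqref{fb} we then have $f(x+\ep S_\tau)=b(x)+O(\ep\tau)$.

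Let $\tau'$ be the minimum of $\tau$ and the exit time from $M$. Dynkin's formula states that
\[
f(x)=\mathbb E\,f(x+\ep S_{\tau'})-\mathbb E\int_0^{\tau'}\mathcal Gf(x+\ep S_t)\,dt .
\]
Since $f=0$ off $M$, this and \eqref{Gf} give
\begin{equation}\label{last}
|f(x)-\mathfrak s_\ep(x)b(x)|\le C\ep\tau^2(1+f^*(x)).
\end{equation}
In particular $|f|\le C+C\ep\tau^2f^*$. Iterating this $N+1$ times, starting from $|f|\le C\ep^{-N}$, shows that $f$ is bounded on a smaller fixed ball. Now \eqref{last} gives (b).

\step{3: Proof of (c)}
By Hypothesis \ref{hyp1}(b) there is $\eta$ with $\kappa_{\pm\eta}(x_0)>0$ and $\eta\cdot\nabla r(x_0)>0$. Suppose that $r(x)\le\ep|\log\ep|$, and let $j=\lceil1+Cr(x)/\ep\rceil$. With probability at least $c^j$, the first $j$ jumps occur before time $\tau$ and all equal $-\eta$. Then the walk leaves $M$. This proves the second bound.

For the first, fix a small $\theta>0$ and choose $j_0$ such that, with probability at least $\frac12$, we have $|S_t-t\bar S|\le j_0+\theta t$ for all $t$. On this event, the walk started at a point with $r\ge Cj_0\ep$ stays in $M$ up to time $\tau$. A bounded number of initial jumps by $\eta$ leads from $x$ to such a point without leaving $M$. The strong Markov property gives $\mathfrak s_\ep(x)\ge c$. \qed

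\appendix
\section{Former results}

The following facts hold under Hypothesis \ref{hyp1}. Parts (a), (b) and (c) are contained in \cite[Lemma 1.2]{KR1}, \cite[Theorem 1.5]{KR1}, and \cite[Theorem 1.6]{KR1} with \cite[Remark 1.4]{KR3}, respectively. They are stated there for one well. The statements on $d$ are local, and the case of several wells is recorded in \cite[Section 1]{KR5}.

\begin{prop}\label{geo}
\begin{enumerate}
\item $T_\ep$ is symmetric and uniformly bounded, and $T_\ep\ge-C\ep$.
\item On $\R^n\setminus\cW$, $\ell$ is a Finsler function. Up to parametrization, its geodesics are the projections of the orbits of $F_t$ in $\{h=0\}$.
\item For small $\delta>0$, $d$ is smooth on $\{d<2\delta\}$, has non-degenerate minima at the wells, and solves $h(x,\nabla d)=0$ there. The graph of $\nabla d$ over this set is the union of the local unstable manifolds of the hyperbolic fixed points $(w,0)$.
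\end{enumerate}
\end{prop}

The linearization at $(w,0)$ is $\dot x=2B_w\xi$, $\dot\xi=2A_wx$. It is diagonalizable with eigenvalues $\pm2\lambda_{w,i}$. If $h$ is analytic near $(w,0)$, then so is the local unstable manifold, by the analytic stable manifold theorem.

\begin{theo}[{\cite[Theorem 1.3]{KR2}}]\label{harm}
Let $E^{(1)}\le E^{(2)}\le\dots$ list the levels $E_{w,\alpha}$ with multiplicity. For fixed $k$ and small $\ep$, the operator $H_\ep$ has at least $k$ eigenvalues, and the $k$-th one is $\ep E^{(k)}+O(\ep^{6/5})$.
\end{theo}

These eigenvalues are the min-max values of $H_\ep$. Indeed, up to an operator of finite rank, $H_\ep\ge c_V-C\ep$, so they lie below the essential spectrum.

\end{document}
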